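\documentclass[prd,twocolumn,nofootinbib,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Exact quasinormal mode formulas for black hole heat capacity and reentrant phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The evidence that quasinormal modes (QNMs) probe black hole phase transitions comes from numerically observed changes in the slope of a frequency trajectory. We replace this diagnostic by exact identities, valid for static anti-de Sitter black holes of Einstein gravity with an arbitrary analytic nonlinear electrodynamics, in any dimension. Let $\omega_n$ be the s-wave frequencies of a massless scalar field. We prove that they determine the temperature $T$, and that the entropy and the heat capacity obey $S/C_Q=1-\frac14\prod_n (x_n^3-3x_n-2)/(x_n^3-3x_n+2)$, where $x_n=i\omega_n/2\pi T$. The product equals $4$ exactly at a spinodal point, and a companion product then equals $45$ exactly at a critical point. A hierarchy of such products shows that the spectrum of a single black hole fixes the equation of state of its whole isocharge family, including all first-order, zeroth-order and reentrant transitions. For weakly nonlinear charged black holes, the temperature and three products give the phase diagram in closed form.
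\end{abstract}

\maketitle

\section{Introduction}

Black holes have been regarded as thermodynamic systems since Bekenstein and Hawking assigned them an entropy and a temperature \cite{Bek,Haw}. In anti-de Sitter (AdS) spacetime they also have phases. The Hawking--Page transition \cite{HP} was followed by the first-order transition between small and large charged black holes \cite{Chamblin}. The latter can be studied with a variable cosmological constant \cite{KM}, or in a non-extended phase space where that constant is fixed \cite{DSM}.

Nonlinear electrodynamics, which goes back to Born and Infeld \cite{BI}, enriches this picture. It permits reentrant phase transitions, in which a black hole passes from a large phase to a small one and back as the temperature is lowered \cite{Guna,DS}. One of the two steps is of zeroth order, meaning that the Gibbs free energy itself jumps.

The response of a black hole to a perturbation is governed by its quasinormal modes (QNMs) \cite{HH,BCS}, and it is natural to ask whether they know about the phases. An early proposal of this kind for asymptotically flat black holes \cite{JP} turned out not to be universal \cite{BC}. In AdS, Liu, Zou and Wang found numerically that the trajectory of the fundamental frequency has different slopes in the small and large phases \cite{LZW}. Kord Zangeneh, Abdollahi and Afshar extended this observation to the reentrant transition of weakly nonlinear charged black holes \cite{KAA}. Other recent studies treat further models \cite{LF,Chen}, or compare the slope with the heat capacity and find agreement to a few percent \cite{HLG}.

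These results are numerical and concern particular models. The slope also has known limitations. It does not detect the critical point \cite{Chabab}. In Table I of Ref.~\cite{KAA} it changes sign inside the small phase, and has the same sign on the two sides of the first-order transition. In Table II of that paper it reverses at the zeroth-order and first-order transitions alike.

Our approach draws on two other lines of work. Dodelson, Iossa, Karlsson and Zhiboedov wrote the two-sided thermal correlator as a Hadamard product over QNMs, and related the temperature to their asymptotic spacing \cite{DIKZ}; see also Refs.~\cite{FL,Barrat}. Such factorizations are standard in inverse resonance problems \cite{Kor}. Separately, an exponential tail of a potential is known to produce ``redundant'' poles of the scattering matrix, whose residues are fixed by the tail \cite{Ma,AR,MM}. For a black hole these poles lie at the Matsubara frequencies. Their disappearance at special complex momenta is pole skipping \cite{BDV}, and those momenta determine the near-horizon metric \cite{LRW,RLW}. We combine the two ideas, using only the frequencies of one angular sector.

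In this paper, we consider the s-wave frequencies $\omega_n$ of a massless scalar field and form the products
\be
\Pi_j=\prod_n \frac{x_n-j}{x_n+j}\left(\frac{x_n+1}{x_n-1}\right)^{j},\qquad x_n=\frac{i\omega_n}{2\pi T},
\label{Pi}
\ee
for $j=2,3,\dots$. Both members of each pair $\omega_n,-\omega_n^*$ are included, with multiplicity. For every nonextremal black hole of the class defined in Section~\ref{thermo}, we prove the following statements.
\begin{enumerate}
\item The products converge absolutely, and $T$ is itself determined by the $\omega_n$.
\item The heat capacity at fixed charge satisfies
\be
\frac{S}{C_Q}=1-\frac{\Pi_2}{4}.
\label{main}
\ee
The black hole is at a critical point if and only if $(\Pi_2,\Pi_3)=(4,45)$.
\item The spectrum of one black hole determines the function $T(S)$ of its whole isocharge family, up to a rescaling of $S$. For spherical black holes in four dimensions with the usual falloff, this scale is determined as well.
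\end{enumerate}
To our knowledge, no exact relation of this kind between QNMs and black hole phase structure has been given before.

The paper is organized as follows. Section~\ref{thermo} defines the black holes and their thermodynamics, and Section~\ref{phase} collects the facts about phase transitions that we need. Section~\ref{qnm} proves the three statements and applies them to the transitions of Ref.~\cite{KAA}. The last section summarizes the results and their scope.

\section{Thermodynamics of nonlinear charged AdS black holes}
\label{thermo}

We work in $D\ge3$ dimensions with the metric
\be
ds^2=-f(r)dt^2+\frac{dr^2}{f(r)}+r^2d\Sigma_{D-2}^2,
\ee
where $d\Sigma^2_{D-2}$ has constant curvature $k$. Extensive quantities are given per unit volume of $\Sigma$, so a horizon of radius $r$ has entropy $S=r^{D-2}/4$.

In Einstein gravity with nonlinear electrodynamics and AdS radius $l$, the function $f$ obeys
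\begin{align}
(r^{D-3}f)'={}&(D-3)kr^{D-4}+\frac{D-1}{l^2}r^{D-2}\nonumber\\
&-\frac{16\pi}{D-2}\,r^{D-2}\varepsilon(r).
\label{einstein}
\end{align}
The Gauss law makes the energy density $\varepsilon$ a function of $r$ and the charge $Q$ alone. The mass therefore enters only as an integration constant. If $M(S)$ is the mass as a function of the entropy at fixed $Q$, $l$ and couplings, the black hole with entropy $S_H=r_H^{D-2}/4$ has
\be
f(r)=\frac{16\pi}{(D-2)r^{D-3}}\left[M\!\left(\tfrac14 r^{D-2}\right)-M(S_H)\right].
\label{f}
\ee
Its temperature is $T_H=f'(r_H)/4\pi=M'(S_H)$, in agreement with the first law. Along the family,
\be
T=M'(S),\qquad G=M-TS,\qquad \frac{S}{C_Q}=\frac{d\ln T}{d\ln S}.
\ee

We use only Eq.~\eqref{f} and the following assumptions.
\begin{itemize}
\item[(a)] $M(S)$ is real analytic on an interval $(S_0,\infty)$ that contains $S_H$.
\item[(b)] $T_H>0$, and $M(S)>M(S_H)$ for all $S>S_H$. That is, $r_H$ is the outermost horizon and is nonextremal.
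\item[(c)] $\int^\infty dS/[M(S)-M(S_H)]$ converges at infinity. This holds in AdS, where $M\sim S^{(D-1)/(D-2)}$.
\end{itemize}
Maxwell, Born--Infeld and Euler--Heisenberg black holes belong to this class. So does the four-dimensional weakly nonlinear black hole of Refs.~\cite{HM,KAA},
\be
f=1-\frac mr+\frac{r^2}{l^2}+\frac{q^2}{r^2}-\frac{2\alpha q^4}{5r^6},
\label{weak}
\ee
with $m=8\pi M$ and $q=4\pi Q$. Its temperature is given by
\be
4\pi T_H=\frac{3r_H}{l^2}+\frac1{r_H}-\frac{q^2}{r_H^3}+\frac{2\alpha q^4}{r_H^7}.
\label{Tweak}
\ee
We take Eq.~\eqref{weak} as the background without adding higher orders in $\alpha$.

\section{Phase transitions in a non-extended phase space}
\label{phase}

We fix $l$ and $Q$, choose one black hole $S_H$, and describe its family by
\be
\sigma=\frac{S}{S_H},\qquad \mu(\sigma)=\frac{M(S_H\sigma)-M(S_H)}{T_HS_H}.
\ee
Then $\mu(1)=0$, $\mu'(1)=1$, and
\be
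\frac{T}{T_H}=\mu'(\sigma),\qquad \frac{G-G_H}{T_HS_H}=\mu-\sigma\mu'+1.
\label{GT}
\ee
Thus $T_H$ and $\mu$ fix the $G$--$T$ diagram up to the origin and the unit of $G$. They also decide which states satisfy (b). The equilibrium state at a given temperature is the admitted state of lowest $G$.

A state is locally stable if $dT/dS>0$. It is a spinodal point if $dT/dS=0$, and a critical point if $d^2T/dS^2$ vanishes as well. Another state $\sigma\neq1$ has the same temperature and free energy as the chosen one when
\be
\mu'(\sigma)=1,\qquad \mu(\sigma)=\sigma-1.
\label{coex}
\ee
This is the coexistence condition of a first-order transition.

A zeroth-order transition is tied to a spinodal point. Suppose that the equilibrium free energy jumps at $T_0$. Suppose also that, on the side where it is lower, the equilibrium states tend to a black hole in the interior of the admitted range. If $dT/dS$ were nonzero there, the inverse function theorem would continue this branch across $T_0$ with continuous $G$. Just beyond $T_0$ it would lie below the equilibrium free energy, which is impossible. The limiting black hole is therefore a spinodal point.

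\section{QNMs and phase transitions}
\label{qnm}

Consider a massless scalar field $\psi=e^{-i\omega t}R(r)$, as in Ref.~\cite{KAA}. The tortoise coordinate $z=\int_r^\infty dr/f$ is finite by (b) and (c). It runs from $0$ at the boundary to $\infty$ at the horizon. We put $\sigma=(r/r_H)^{D-2}$ and denote $d/dz$ by a dot. The Klein--Gordon equation and Eq.~\eqref{f} become
\be
\frac{d}{dz}(\sigma\dot R)+\omega^2\sigma R=0,\qquad \dot\sigma=-4\pi T_H\,\mu(\sigma).
\label{wave}
\ee
The dimension and the matter model have dropped out, as one expects from the reduction to two-dimensional dilaton gravity \cite{GKV}. Only the thermodynamic data $T_H$ and $\mu$ remain.

We introduce
\be
w=e^{-4\pi T_Hz},\qquad \theta=w\frac{d}{dw},\qquad \nu=-\frac{i\omega}{2\pi T_H},
\ee
so that $\theta\sigma=\mu(\sigma)$. Near $\sigma=1$, the function $1/\mu$ equals $1/(\sigma-1)$ plus an analytic function. Hence $w$ is $\sigma-1$ times a positive analytic function. It follows that
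\be
P\equiv\theta\ln\sigma=\frac{\mu}{\sigma}=\sum_{k\ge1}p_kw^k,\qquad p_1>0,
\label{P}
\ee
with $|p_k|\le A\rho^{-k}$ for some $A>0$ and $0<\rho<1$. The wave equation reads
\be
\theta^2R+P\,\theta R=\tfrac14\nu^2R.
\label{wave2}
\ee

A frequency is a QNM if there is a nonzero solution that vanishes at the boundary and is smooth across the future horizon \cite{HH,Warnick}. The second condition says that $w^{-\nu/2}R$ is smooth at $w=0$. The ingoing Frobenius solution is
\be
R_\nu=w^{\nu/2}\sum_{j\ge0}c_jw^j,\qquad c_0=1,
\label{frob}
\ee
with
\be
j(j+\nu)\,c_j=-\sum_{k=1}^{j}p_k\left(\frac\nu2+j-k\right)c_{j-k}.
\label{rec}
\ee
We define
\be
F(\nu)=\lim_{z\to0}R_\nu,\qquad E(\nu)=\frac{F(\nu)}{\Gamma(1+\nu)}.
\ee
Since $R_0=1$, we have $E(0)=1$.

\subsection{Factorization over the QNMs}

We first show that $E$ is entire and of order at most one. Let $B_j=\sum_{i\le j}|c_i|\rho^i$. Equation~\eqref{rec} gives
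\be
B_j\le B_{j-1}\left[1+\frac{A\,(|\nu|/2+j)}{j\,|j+\nu|}\right].
\ee
Let $\nu$ be at distance at least $\epsilon$ from the negative integers. For $j\le2|\nu|$ the bracket is at most $1+A(|\nu|+2)/(2\epsilon)$. For $j>2|\nu|$ it is at most $1+5A/(2j)$. Therefore, for $j\ge1$,
\be
|c_j|\rho^j\le\left[1+\frac{A(|\nu|+2)}{2\epsilon}\right]^{2|\nu|}(ej)^{5A/2}.
\label{cbound}
\ee
The series \eqref{frob} thus converges for $w<\rho$, locally uniformly in $\nu$ away from the negative integers. By induction, $(\nu+1)\cdots(\nu+j)\,c_j$ is a polynomial in $\nu$. The maximum principle on small circles then shows that $R_\nu$ has at most simple poles at $\nu=-1,-2,\dots$.

Let $z_0$ be the point where $w=\rho/2$. For $0<z<z_0$, any solution of Eq.~\eqref{wave} satisfies
\be
\dot R(z)=\frac{\sigma(z_0)}{\sigma(z)}\dot R(z_0)+\omega^2\int_z^{z_0}\frac{\sigma(z')}{\sigma(z)}R(z')\,dz'.
\ee
Both ratios are at most one, because $\sigma$ decreases with $z$. With $Y=1+|\omega|$ and $N=Y|R|+|\dot R|$, we obtain $N(z)\le N(z_0)+Y\int_z^{z_0}N\,dz'$. Gronwall's inequality gives
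\be
N(z)\le N(z_0)\,e^{Yz_0}.
\label{gron}
\ee
In particular $\dot R$ is bounded. The limit of $R$ at $z=0$ therefore exists, and it is a linear combination of $R(z_0)$ and $\dot R(z_0)$ with coefficients entire in $\nu$.

Hence $F$ is meromorphic, its poles are cancelled by the zeros of $1/\Gamma(1+\nu)$, and $E$ is entire. On the circles of half-integer radius we can take $\epsilon=1/2$. Equations~\eqref{cbound} and \eqref{gron}, with the standard bound on $1/\Gamma$, give
\be
|E(\nu)|\le e^{K|\nu|\ln|\nu|}
\label{growth}
\ee
on all large circles of this kind, for some constant $K$. The maximum principle extends the bound, with a larger $K$, to all $|\nu|\ge2$.

Next, take $\nu>0$ and put $y=2\pi T_H\nu$, so that $\omega^2=-y^2$. At large $z$ we have $R_\nu\sim e^{-yz}$ and $\dot R_\nu\sim-ye^{-yz}$, and so
\be
-\sigma\dot R_\nu=y^2\int_z^\infty\sigma R_\nu\,dz'.
\ee
As $z$ decreases, $R_\nu$ therefore stays positive and grows. The wave equation also implies
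\begin{align}
\frac{d}{dz}\left(y^2R_\nu^2-\dot R_\nu^2\right)&=\frac{2\dot\sigma}{\sigma}\dot R_\nu^2\le0,\\
\frac{d}{dz}\left[\sigma e^{yz}(yR_\nu-\dot R_\nu)\right]&=y\dot\sigma e^{yz}R_\nu\le0.
\end{align}
The two differentiated quantities tend to $0$ and $2y$ at the horizon. The first relation gives $-\dot R_\nu\le yR_\nu$, and hence $R_\nu\le e^{-yz}$. The second then gives $R_\nu\ge e^{-yz}/\sigma$. Consequently, for every $\delta>0$,
\be
\frac{e^{-y\delta}}{\sigma(z=\delta)}\le F(\nu)\le1\qquad(\nu>0).
\label{pos}
\ee

We now turn to the poles. Let $\gamma_j$ be the residue of $c_j$ at $\nu=-j$. Taking residues in Eq.~\eqref{rec} shows that the residues of $c_j,c_{j+1},\dots$ obey the recursion for $\nu=+j$. Thus the residue of $R_\nu$ at $\nu=-j$ is $\gamma_jR_j$, and that of $F$ is $\gamma_jF(j)$. The residue of $\Gamma(1+\nu)$ at the same point is $(-1)^{j-1}/(j-1)!$, and $F(j)=j!\,E(j)>0$. We find
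\be
\frac{E(-j)}{E(j)}=(-1)^{j-1}\,j!\,(j-1)!\;\gamma_j.
\label{res}
\ee

The zeros of $E$ are precisely the QNMs. If $\nu$ is not a negative integer, the smooth solutions are the multiples of $R_\nu$, so the claim is immediate. At $\nu=-j$ the solution $R_j$ is always smooth, but it does not vanish at the boundary, by Eq.~\eqref{pos}. A QNM exists exactly when a second solution is smooth too, since a combination of the two then vanishes at the boundary. This happens when the Frobenius logarithm is absent, that is, when $\gamma_j=0$. By Eq.~\eqref{res}, this is the condition $E(-j)=0$.

We define the multiplicity of a QNM as the order of the zero. The zeros lie at $\nu=-x_n$, with $x_n=i\omega_n/2\pi T_H$. By Eq.~\eqref{growth}, Jensen's formula and Hadamard's theorem \cite{Boas}, there are $O(X\ln X)$ zeros with $|x_n|\le X$, and
\be
E(\nu)=e^{b\nu}\prod_n\left(1+\frac{\nu}{x_n}\right)e^{-\nu/x_n}
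\label{had}
\ee
for some constant $b$. The product $E(\nu)E(-\nu)$ is the function factorized in Ref.~\cite{DIKZ}. Here we use instead ratios in which $b$ cancels.

\subsection{Temperature, heat capacity and critical point}

The first such ratio is $E(\nu)^2/E(2\nu)$. Since $\delta$ is arbitrary in Eq.~\eqref{pos}, we have $\ln F(\nu)=o(\nu)$ as $\nu\to+\infty$. Stirling's formula then gives
\be
\ln\frac{E(\nu)^2}{E(2\nu)}=\ln\frac{\Gamma(1+2\nu)}{\Gamma(1+\nu)^2}+o(\nu)=\nu\ln4+o(\nu).
\ee
Substituting Eq.~\eqref{had} and $\nu=y/2\pi T_H$, we obtain
\be
\frac1{T_H}=\frac{\pi}{\ln2}\lim_{y\to\infty}\frac1y\sum_n\ln\left|1+\frac{y^2}{i\omega_n(i\omega_n+2y)}\right|.
\label{temp}
\ee
The right-hand side involves only the frequencies. No assumption about their asymptotic arrangement has been made.

The other ratios involve Eq.~\eqref{res}. Solving the recursion \eqref{rec} gives
\begin{align}
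\gamma_1&=\frac{p_1}{2},&\gamma_2&=\frac{p_2}{2},\nonumber\\
\gamma_3&=\frac{p_3}{2}-\frac{p_1^3}{32},&\gamma_4&=\frac{p_4}{2}-\frac{p_1^2p_2}{18}.
\label{gammas}
\end{align}
For $\gamma_3$ one needs $c_1=-3p_1/4$ and $c_2=3p_1^2/16-3p_2/4$ at $\nu=-3$. For $\gamma_4$ one needs $c_1=-2p_1/3$ and $c_3=2p_1p_2/9-2p_3/3$ at $\nu=-4$. In general, the term $k=j$ of Eq.~\eqref{rec} contributes $p_j/2$ to $\gamma_j$. The remaining terms form a polynomial in $p_1,\dots,p_{j-1}$ of weight $j$, where $p_k$ has weight $k$.

In particular,
\be
\frac{E(-1)}{E(1)}=\frac{p_1}{2}>0.
\label{E1}
\ee
No $x_n$ equals $1$, and by Eq.~\eqref{pos} none is a negative integer. The factors in Eq.~\eqref{Pi} are therefore finite. Inserting Eq.~\eqref{had}, we see that all exponentials cancel in
\be
\frac{E(-j)}{E(j)}\left[\frac{E(1)}{E(-1)}\right]^j=\Pi_j.
\label{ratio}
\ee
For $|x_n|\ge2j$, the logarithm of the $n$th factor of $\Pi_j$ is
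\be
-2\sum_{k=3,5,\dots}\frac{j^k-j}{k\,x_n^k},
\ee
whose modulus is at most $j^3/|x_n|^3$. The product converges absolutely, and dropping the modes with $|x_n|>X$ causes a relative error $O(X^{-2}\ln X)$. This completes the proof of statement 1.

Put $a_j=p_j/p_1^j$. Equations~\eqref{res}, \eqref{gammas} and \eqref{ratio} yield
\be
a_2=-\frac{\Pi_2}{4},\quad a_3=\frac{\Pi_3+3}{48},\quad a_4=-\frac{\Pi_4+32\Pi_2}{1152}.
\label{aPi}
\ee
For general $j$ they give
\be
\Pi_j=(-2)^{j-1}j!\,(j-1)!\;a_j+U_j(a_2,\dots,a_{j-1}),
\label{tri}
\ee
where $U_j$ is a polynomial that does not depend on the black hole.

It remains to relate the $a_j$ to thermodynamics. From $\theta\sigma=\mu=\sigma P$ we get $\mu'=\theta\ln\mu=P+\theta P/P$. In terms of $\zeta=p_1w$, the equation of state therefore has the parametric form
\begin{align}
P&=\zeta+a_2\zeta^2+a_3\zeta^3+\cdots,\nonumber\\
\ln\frac{S}{S_H}&=\zeta+\frac{a_2}{2}\zeta^2+\frac{a_3}{3}\zeta^3+\cdots,\label{param}\\
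\frac{T}{T_H}&=P+\frac{\theta P}{P}.\nonumber
\end{align}
The expansion of the last line is
\begin{align}
\frac{T}{T_H}={}&1+(1+a_2)\zeta+(a_2+2a_3-a_2^2)\zeta^2\nonumber\\
&+(a_3+3a_4-3a_2a_3+a_2^3)\zeta^3+\cdots.
\end{align}
Let $t_k=T^{-1}d^kT/d(\ln S)^k$, evaluated at $S_H$. Eliminating $\zeta$, we find
\begin{align}
t_1&=1+a_2,\nonumber\\
t_2&=4a_3+a_2-3a_2^2,\label{tk}\\
t_3&=18a_4+4a_3-32a_2a_3-3a_2^2+15a_2^3.\nonumber
\end{align}

Since $t_1=S_H/C_Q$, the first line and Eq.~\eqref{aPi} prove Eq.~\eqref{main}. Written out, it is
\be
\boxed{\;\frac{S_H}{C_Q}=1-\frac14\prod_n\frac{x_n^3-3x_n-2}{x_n^3-3x_n+2}\;}
\label{boxed}
\ee
The black hole is locally stable when $\Pi_2<4$, unstable when $\Pi_2>4$, and spinodal when $\Pi_2=4$. At a spinodal point $a_2=-1$, so that
\be
t_2=\frac{\Pi_3-45}{12}.
\ee
The temperature has a minimum there if $\Pi_3>45$ and a maximum if $\Pi_3<45$. The point is critical exactly when $\Pi_3=45$. This proves statement 2.

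There is also a consequence for a single mode. The function $E$ is real on the real axis, $E(-1)>0$, and $E(-2)$ has the sign of $\Pi_2$. Hence $\omega=-4\pi iT_H$ is a QNM if and only if $C_Q=S_H$. If $0<C_Q<S_H$, then $\Pi_2<0$, and $E$ has a zero between $-2$ and $-1$. Every such black hole has a purely damped mode with
\be
2\pi T_H<|\omega|<4\pi T_H.
\label{damped}
\ee

Two known spectra provide checks, which are not part of the proof. The BTZ black hole has $T\propto S$, so $t_1=t_2=1$, and we predict $\Pi_2=0$ and $\Pi_3=9$. Its modes are $x=2,4,6,\dots$, each occurring twice \cite{BSS}. The first mode makes $\Pi_2$ vanish, and the next product telescopes:
\be
\Pi_3=\left[\prod_{k\ge1}\frac{2k-3}{2k+3}\left(\frac{2k+1}{2k-1}\right)^3\right]^2=(-3)^2=9.
\ee
The five-dimensional black brane has $C=3S$, so we predict $\Pi_2=8/3$. Inserting by hand the first four pairs of frequencies tabulated by Starinets \cite{Star} gives the partial products $2.011$, $2.360$, $2.494$ and $2.556$. The asymptotic formula of that paper gives a factor of about $1.043$ for the remaining modes, for a total of $2.67$.

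\subsection{The phase diagram from one spectrum}

Suppose that the frequencies of one black hole are given, with their multiplicities. Equation~\eqref{temp} determines $T_H$, and hence the $x_n$ and all the $\Pi_j$. The triangular system \eqref{tri} determines every $a_j$. The series \eqref{param} converge near $\zeta=0$, so they determine $\mu=\sigma P$ near $\sigma=1$. By assumption (a), this fixes $\mu$ on the whole interval, for smaller as well as larger black holes. Conversely, Eq.~\eqref{wave} depends only on $T_H$ and $\mu$.

Therefore \emph{two black holes of our class have the same s-wave spectrum if and only if they have the same $T_H$ and the same function $\mu$}. By Eq.~\eqref{GT}, one spectrum determines the number, order and temperatures of all transitions between the states that satisfy (b). It also determines the entropy ratios at these transitions, and whether the sequence is reentrant.

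For spherical black holes in four dimensions with $\varepsilon=O(r^{-4})$, no free scale remains. Equation~\eqref{einstein} gives, at large $\sigma$,
\be
4\pi T_H\,\mu'(\sigma)=\frac{3r_H}{l^2}\sigma^{1/2}+\frac{\sigma^{-1/2}}{r_H}+O(\sigma^{-3/2}).
\ee
The first two coefficients determine $r_H$ and $l$. The falloff $8\pi M(r^2/4)=r^3/l^2+r+O(1/r)$ then fixes the additive constant in the mass. Thus $S$, $M$ and $G$ are determined absolutely, and a further restriction such as $M>0$ can be imposed as well. This proves statement 3.

\subsection{First-order phase transition}

We now specialize to the weakly nonlinear black hole \eqref{weak}. Equations~\eqref{main} and \eqref{Tweak} evaluate the product over its QNMs in closed form:
\be
\Pi_2=\frac{6+6r_H^2/l^2-10q^2/r_H^2+36\alpha q^4/r_H^6}{1+3r_H^2/l^2-q^2/r_H^2+2\alpha q^4/r_H^6}.
\label{Piweak}
\ee
Table~\ref{tab} lists its values at radii studied in Ref.~\cite{KAA}.

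\begin{table}[t]
\centering
\begin{tabular}{cclc}
\hline
$Q$ & $r_H$ & State & $\Pi_2$\\
\hline
0.105 & 1.750 & small, slope changes sign & 1.74\\
 & 1.950 & small, first-order transition & 2.82\\
 & 6.596 & large, first-order transition & 3.62\\
\hline
0.0715 & 7.957 & large, first-order transition & 3.35\\
 & 0.947 & small, first-order transition & 2.78\\
 & 0.911 & small, last point in \cite{KAA} & 3.83\\
 & 0.9067 & small, zeroth-order transition & 4\\
 & 7.592 & large (intermediate) & 3.43\\
\hline
\end{tabular}
\caption{Values of Eq.~\eqref{Piweak} for $l=10$ and $\alpha=0.12$. They are obtained by substitution, not from a numerical computation of frequencies. The radius $0.9067$ is the rounded root of $\Pi_2=4$; the others are from Ref.~\cite{KAA}.}
\label{tab}
\end{table}

For $Q=0.105$, both coexisting phases have $\Pi_2<4$. At the transition, $\Pi_2$ jumps by $-4$ times the jump of $S/C_Q$. The spectrum of either phase determines its partner through Eq.~\eqref{coex}, and the latent heat is $T_HS_H|\sigma-1|$.

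The slope of the fundamental mode changes sign at $r_H=1.750$, which is neither a spinodal nor a coexistence point. Equation~\eqref{Piweak} is negative for $1.08<r_H<1.57$, so these small black holes also possess the purely damped mode \eqref{damped}.

\subsection{Reentrant phase transition}

For $Q=0.0715$, cooling takes the system from the large to the small phase by a first-order transition, and then back by a zeroth-order one \cite{KAA}. The product $\Pi_2$ distinguishes the two steps. At the first it stays below $4$ on both sides. At the second, the argument of Section~\ref{phase} forces $\Pi_2=4$ on the branch that terminates. The same conclusion holds in every model of our class, whenever the terminating branch ends inside the admitted range.

Here the small branch ends at $r_H\simeq0.907$, slightly below the last radius tabulated in Ref.~\cite{KAA}. The spectrum of this black hole also gives the size of the jump. By Eq.~\eqref{GT},
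\be
\Delta G=T_HS_H\left[\mu(\sigma_*)-\sigma_*+1\right],
\ee
where $\sigma_*$ is the large-branch solution of $\mu'(\sigma_*)=1$.

In this model the reconstruction needs no analytic continuation. The four terms of Eq.~\eqref{Tweak} scale as $S^{e_i}$, with $e_i=\frac12,-\frac12,-\frac32,-\frac72$. If $A_i$ are their values at $S_H$, then
\be
\sum_ie_i^kA_i=4\pi T_H\,t_k,\qquad k=0,1,2,3,
\ee
with $t_0=1$. This Vandermonde system has the solution
\begin{align}
\frac{3r_H}{l^2}&=\frac{\pi T_H}{16}\,(8t_3+44t_2+62t_1+21),\nonumber\\
\frac1{r_H}&=-\frac{\pi T_H}{6}\,(8t_3+36t_2+22t_1-21),\nonumber\\
\frac{q^2}{r_H^3}&=-\frac{\pi T_H}{8}\,(8t_3+28t_2-2t_1-7),\nonumber\\
\frac{2\alpha q^4}{r_H^7}&=-\frac{\pi T_H}{48}\,(8t_3+12t_2-2t_1-3).
\end{align}
By Eqs.~\eqref{aPi} and \eqref{tk}, the $t_k$ are polynomials in $\Pi_2$, $\Pi_3$ and $\Pi_4$. For $q\ne0$, these three products and $T_H$ therefore give $r_H$, $l$, $q^2$ and $\alpha$ explicitly. The spectrum of any one black hole, even one far from both transitions, tells us whether its family is reentrant and where the transitions occur.

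\section{Summary and concluding remarks}

We have shown that the link between QNMs and black hole phases is an exact one. The scalar s-wave frequencies determine the temperature through Eq.~\eqref{temp} and the ratio of heat capacity to entropy through Eq.~\eqref{boxed}. Spinodal points are characterized by $\Pi_2=4$, and critical points by $(\Pi_2,\Pi_3)=(4,45)$. These numbers do not depend on the dimension, the horizon curvature or the electrodynamics. The full set of products determines the equation of state, and with it the reentrant sequence studied in Ref.~\cite{KAA}.

The criteria refer to a single black hole, whereas a slope requires a comparison of neighboring ones. Their cost is that they involve all the overtones, although the contribution of a high mode falls off as $|\omega_n|^{-3}$. Since fixing $l$ is the same as fixing the pressure, they apply equally to isobaric processes in the extended phase space.

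The derivation requires the form \eqref{f}, in which the mass is only an integration constant and the entropy obeys the area law. Regular black holes whose Lagrangian contains a mass parameter must be varied at fixed Lagrangian. Rotating, hairy and higher-curvature black holes are not covered in general. It would be interesting to find the corresponding identities for them, and for electromagnetic and gravitational perturbations.

\end{document}
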